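\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}

\newcommand{\Q}{\mathbb Q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\Aut}{\mathrm{Aut}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{frontmatter}

\title{The optimal Jordan bound for finite groups of matrices over division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite group of $n\times n$-matrices over a division ring of characteristic zero has a metabelian normal subgroup of index at most $60^n\,n!$, and that $\SL(2,5)\wr S_n$ is the only group which needs this index. We also obtain the optimal bound $2\cdot 60^n\,n!$ for finite projective groups, and we show that the existence of such bounds does not depend on the classification of finite simple groups.
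\end{abstract}

\begin{keyword}
Jordan's theorem \sep Skew linear groups \sep Schur indices \sep Wedderburn components

\MSC[2020] 20H25 \sep 20C15 \sep 16S34 \sep 16K20
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $D$ be a division ring of characteristic zero and let $G$ be a finite subgroup of $\GL_n(D)$. When $D$ is commutative, a theorem of Jordan \cite{Jordan} says that $G$ has an abelian normal subgroup whose index is bounded in terms of $n$. Weisfeiler \cite{Weisfeiler} applied the classification of finite simple groups to this problem, and Collins \cite{Collins} found the best possible bound in each degree. It equals $(n+1)!$ for $n\geq 71$. For non-commutative $D$ the theorem fails already when $n=1$. Indeed, Amitsur's list \cite{Amitsur} of the finite subgroups of division rings contains metacyclic groups in which the least index of an abelian subgroup is arbitrarily large.

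Jordan's theorem can be recovered by allowing the normal subgroup to be metabelian. This was shown by Zalesskii \cite{Zalesskii} for solvable groups, and then for all finite groups by Hartley and Shahabi Shojaei \cite{HS}, who used the classification (see also \cite[Chapter 2]{SW}). Comparison with the commutative case leaves two questions:
\begin{enumerate}
\item What is the best possible bound for the index of this subgroup?
\item Can the existence of a bound be proved without the classification?
\end{enumerate}
The difficulty is that a group spanning $M_n(D)$ is a complex linear group of degree $nm$, where the Schur index $m$ is not bounded in terms of $n$. Even for $m=2$, the bound $(2n+1)!$ given by Collins' theorem for large $n$ turns out to be much too big.

In this paper we answer both questions. In Theorems \ref{linear} and \ref{projective} we show that the following statements hold for every $n\geq 1$ and every $D$:
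\begin{enumerate}
\item a finite subgroup of $\GL_n(D)$ has a metabelian normal subgroup of index at most $60^n\,n!$, and one of smaller index unless it is isomorphic to $\SL(2,5)\wr S_n$;
\item a finite subgroup of $\PGL_n(D)$ has a metabelian normal subgroup of index at most $2\cdot 60^n\,n!$.
\end{enumerate}
Both bounds are attained for every $n$ (see Section \ref{examples}). So, in contrast with the commutative case, there are no exceptional degrees. These two theorems use the classification. The second question is settled in Section \ref{free}, where we give an elementary bound for the Schur index of a Wedderburn component of a quasi-simple group in terms of its matrix size.

We reduce to primitive groups and study a generalized Fitting subgroup, following the strategy of \cite{Weisfeiler,Collins}. In place of character degrees we estimate matrix sizes, by means of the algebras spanned by $p$-subgroups and by Frobenius subgroups. The span of a Sylow subgroup is used in a similar way by Eisele, Kiefer and Van Gelder \cite{EKV} for $2\times2$-matrices over rational quaternion algebras. The use of Heisenberg subgroups in groups of Lie type goes back to Landazuri and Seitz \cite{LS}.

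More detailed information is available in special degrees. Banieqbal \cite{Banieqbal} classified the finite subgroups of $\GL_2(D)$, and Shirvani treated irreducible groups of prime degree \cite{Shirvani96} and the finite subgroups of $\PGL_1(D)$ \cite{Shirvani95}. For the latter groups see also \cite{Savelyeva}.

\section{Preliminaries}

All division rings have characteristic zero. Matrices act from the left on the right $D$-space $D^n$, and $\PGL_n(D)$ is the quotient of $\GL_n(D)$ by the non-zero central scalars. We put
$$\beta(n)=60^n\,n!\qquad\text{and}\qquad \gamma(n)=\beta(n)/120 .$$
Since $n!>(n/e)^n$, we have $\beta(n)>(22n)^n$. For positive integers $a,b,k$ we have
\begin{equation}\label{super}
\beta(a+b)\geq 2\,\beta(a)\beta(b),\qquad
\frac{\beta(ak)}{k!\,\beta(a)^k}=\prod_{i=1}^k\binom{ia-1}{a-1}.
\end{equation}
The last product equals $1$ if $a=1$ and is at least $3^{k-1}$ if $a\geq2$. We will need the values $\beta(2)=7200$, $\beta(3)=1296000$, $\beta(4)=311040000$ and
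\begin{gather*}
\gamma(2)=60,\quad \gamma(3)=10800,\quad \gamma(4)=2592000,\quad \gamma(5)>7\cdot10^8,\\
\gamma(7)>10^{14},\quad \gamma(9)>10^{19},\quad \gamma(11)>10^{25},\quad \gamma(31)>10^{85}.
\end{gather*}

\begin{definition}
Let $\chi$ be an irreducible complex character of a finite group $G$, and let $A(\chi)\cong M_r(\Delta)$ be the corresponding simple component of $\Q G$, where $\Delta$ is a division algebra with center $\Q(\chi)$. The degree of $\Delta$ is the Schur index $m(\chi)$. We call $r(\chi)=r=\chi(1)/m(\chi)$ the matrix size of $\chi$.
\end{definition}

The next theorem collects known facts on Schur indices. The first two are in \cite[Corollaries 10.2 and 10.14]{Isaacs}, the second being due to Roquette. The third is due to Benard and Schacher \cite{BS} and the fourth to Janusz \cite{Janusz}.

\begin{theorem}\label{schur}
Let $\chi$ be an irreducible character of a finite group $G$.
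\begin{enumerate}
\item The multiplicity of $\chi$ in the character of any $\Q G$-module is divisible by $m(\chi)$.
\item If $G$ is a $p$-group, then $m(\chi)\leq2$. If moreover $p$ is odd or $\sqrt{-1}\in\Q(\chi)$, then $m(\chi)=1$.
\item The field $\Q(\chi)$ contains a root of unity of order $m(\chi)$.
\item If $G=\SL(2,q)$, then $m(\chi)\leq 2$.
\end{enumerate}
\end{theorem}

From Amitsur's classification \cite{Amitsur} we only need the following part.

\begin{theorem}[Amitsur]\label{amitsur}
A non-solvable finite subgroup of the multiplicative group of a division ring is isomorphic to $\SL(2,5)$.
\end{theorem}

\begin{proposition}\label{size}
Let $G$ be a finite group.
\begin{enumerate}
\item If $G\leq\GL_n(D)$ and the $\Q$-span of $G$ is a simple algebra, then this span is isomorphic to $A(\chi)$ for a faithful irreducible character $\chi$ with $r(\chi)\leq n$.
\item Let $\chi$ be an irreducible character of $G$ and let $H\leq G$. If $\psi_1,\dots,\psi_h$ are irreducible constituents of $\chi_H$, no two of them Galois conjugate, then $\sum_i r(\psi_i)\leq r(\chi)$.
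\item Let $G$ be the product of pairwise commuting subgroups $T_1,\dots,T_h$ and let $\chi$ be an irreducible character of $G$. Then $\chi_{T_i}$ is a multiple of an irreducible character $\chi_i$, we have $\chi(1)=\prod_i\chi_i(1)$, and $m(\chi)$ divides the least common multiple of the $m(\chi_i)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The largest number of non-zero orthogonal idempotents in $M_n(D)$ is $n$. This gives the first statement. It also gives the second, because $\bigoplus_i A(\psi_i)$ is a direct summand of the image of $\Q H$ in $A(\chi)$.

In the third statement, $\chi$ inflates to the character $\chi_1\times\dots\times\chi_h$ of the direct product. Hence $A(\chi)$ is the tensor product over $\Q(\chi)$ of the algebras $A(\chi_i)\otimes_{\Q(\chi_i)}\Q(\chi)$. Its exponent in the Brauer group divides the least common multiple of the $m(\chi_i)$, and over a number field the index equals the exponent.
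\end{proof}

Recall that a finite group $L$ is quasi-simple if it is perfect and $L/Z(L)$ is simple. The following proposition lets us work inside the simple quotient.

\begin{proposition}\label{frobenius}
Let $L$ be quasi-simple with a faithful irreducible character $\theta$. Put $S=L/Z(L)$, $z=|Z(L)|$ and $r=r(\theta)$.
\begin{enumerate}
\item The number $z$ divides $\theta(1)$. Its $p$-part is at most $r$ for odd $p$, and at most $2r$ for $p=2$.
\item Let $E\rtimes C\leq S$ be a Frobenius group with elementary abelian kernel $E$ of order $p^e$ and complement $C$ of order $k$ prime to $z$. Assume that $p\nmid z$, or that $N_S(E)$ preserves no non-zero alternating bilinear form on $E$. Then $r\geq k$.
\end{enumerate}
The condition on forms holds whenever $e$ is odd and $C$ is irreducible on $E$.
\end{proposition}
\begin{proof}
The group $Z=Z(L)$ is cyclic and acts by scalars of determinant $1$, so $z$ divides $\theta(1)$. If $P$ is a Sylow $p$-subgroup of $L$, then $Z\cap P\leq P'$ by \cite[Theorem 5.6]{Isaacs}. Taking determinants again, $|Z\cap P|$ divides the degree of each irreducible constituent of $\theta_P$. Now apply Theorem \ref{schur}(2) and Proposition \ref{size}(2).

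For the second statement, let $\tilde E$ be the preimage of $E$ in $L$. Commutators in $\tilde E$ give an $N_S(E)$-invariant alternating form on $E$, with values in a subgroup of $Z$ of order dividing $p$. So $\tilde E$ is abelian. By the Schur--Zassenhaus theorem $C$ lifts to an isomorphic subgroup $C_1$ of $L$, and coprime action gives $\tilde E=[\tilde E,C_1]\times Z$. Thus $H=[\tilde E,C_1]C_1$ is isomorphic to $E\rtimes C$. Some irreducible constituent $\psi$ of $\theta_H$ is non-trivial on the Frobenius kernel, and is therefore induced from a linear character of the kernel. Then $\psi_{C_1}$ is the regular character, so $\psi$ occurs exactly once in the permutation character of $H$ on the cosets of $C_1$. Hence $m(\psi)=1$ and $r\geq\psi(1)=k$.

Finally, an alternating form in odd dimension has a non-zero radical, which proves the last assertion.
\end{proof}

\begin{definition}
A subgroup $G$ of $\GL_n(D)$ is primitive if $D^n$ is not a direct sum of two or more non-zero subspaces which are permuted by $G$. A finite group is called basic if it is of one of the following types:
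\begin{enumerate}
\item a quasi-simple group;
\item an extraspecial group of odd prime exponent;
\item an extraspecial $2$-group, or the central product of such a group with $C_4$.
\end{enumerate}
\end{definition}

In order to include projective groups, we work with groups $G$ whose commutator subgroup $G'$ is finite.

\begin{proposition}\label{structure}
Let $G\leq\GL_n(D)$ be primitive with $G'$ finite. Then there are pairwise commuting basic subgroups $T_1,\dots,T_h$ of $G'$ (possibly $h=0$), permuted by $G$ under conjugation, such that $T=T_1\cdots T_h$ spans a simple $\Q$-algebra and $C_G(T)$ is a metabelian normal subgroup of $G$.
\end{proposition}
\begin{proof}
Let $N$ be a finite normal subgroup of $G$. Its $\Q$-span is semisimple, and $G$ permutes the primitive central idempotents $e_i$ of this span. Hence $G$ permutes the summands of $D^n=\bigoplus_i e_iD^n$, and so the span is simple. If $N$ is abelian, it follows that $N$ is cyclic. Then $\Aut(N)$ is abelian and $G'$ centralizes $N$. Therefore every abelian normal subgroup of $G$ inside $G'$ lies in the cyclic group $Z(G')$.

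Let $P=O_p(G')$. All characteristic abelian subgroups of $P$ are cyclic and central. By a theorem of P.~Hall \cite[Satz III.13.10]{Huppert}, $P$ is a central product $ER$. Here $E$ is trivial or extraspecial, of exponent $p$ if $p$ is odd, and $R$ is cyclic or a dihedral, semidihedral or quaternion $2$-group of order at least $16$. If $R$ were not cyclic, $P'$ would be cyclic and non-central. So $R$ is cyclic. If $E\neq1$, the solutions in $P$ of $x^p=1$ (of $x^4=1$ when $p=2$) form a characteristic basic subgroup $P_0$ with $P=P_0Z(P)$.

Take for the $T_i$ these groups $P_0$ together with the subnormal quasi-simple subgroups of $G'$. The generalized Fitting subgroup of $G'$ is $F=TZ(G')$, and $C_{G'}(F)=Z(F)$. By the first paragraph $Z(F)=Z(G')$. Hence $C_G(T)'\leq C_{G'}(T)=Z(G')$ is abelian.
\end{proof}

\section{Main results}

In this section we first compare the number of automorphisms of a basic group with its matrix sizes. We then deduce the bounds for primitive groups and for arbitrary groups. Orders, multipliers, subgroups and characters of individual simple groups are taken from the \textsc{Atlas} \cite{Atlas}. The symbol $p^e{:}k$ stands for a Frobenius group with elementary abelian kernel of order $p^e$ and an irreducible cyclic complement of order $k$.

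\begin{proposition}\label{simple}
Let $L$ be quasi-simple with a faithful irreducible character $\theta$. Assume that $S=L/Z(L)$ is not isomorphic to one of
\begin{equation}\label{six}
A_5,\quad A_6,\quad \PSL(3,4),\quad \PSU(3,3),\quad \PSU(4,2),\quad J_2 .
\end{equation}
Then $|\Aut(S)|<\gamma(r(\theta))$.
\end{proposition}
\begin{proof}
Write $r=r(\theta)$, $z=|Z(L)|$ and $a=|\Aut(S)|$. We go through the classification of finite simple groups.

Suppose first that $S=A_d$ with $d\geq17$. If $z=1$, then $\theta(1)\geq d-1$, and $\theta$ occurs once in the restriction of a rational representation of $S_d$. Hence $r=\theta(1)\geq d-1$. If $z=2$, then Schur's description of the spin characters \cite{Schur} gives $\theta(1)\geq2^{\lfloor(d-2)/2\rfloor}$ and $[\Q(\theta):\Q]\leq2$. By Theorem \ref{schur}(3) we get $m(\theta)\leq6$, and again $r\geq d-1$. In both cases $a=d!<\gamma(d-1)\leq\gamma(r)$.

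Next let $S$ be of Lie type over the field with $q=p^f$ elements. We regard $G_2(2)'$ as $\PSU(3,3)$ and ${}^2G_2(3)'$ as $\PSL(2,8)$. For the moment we exclude the groups isomorphic to one of
\begin{equation}\label{multiplier}
\begin{gathered}
\PSL(2,7),\ A_8,\ \PSU(4,3),\ \PSU(6,2),\ \PSp(6,2),\ \PO(7,3),\ \PO^+(8,2),\\
{}^2B_2(8),\ G_2(3),\ G_2(4),\ F_4(2),\ {}^2E_6(2),\ {}^2F_4(2)'.
\end{gathered}
\end{equation}
Every group with an exceptional multiplier appears in \eqref{six} or \eqref{multiplier}. So $L$ is a quotient of the universal group of its type by a central $p'$-subgroup \cite[Section 6.1]{GLS}. With $\delta$ as in Table \ref{lie}, the universal group has order less than $q^\delta$, and therefore \cite[Sections 2.2 and 2.5]{GLS}
\begin{equation}\label{aut}
a<6fq^\delta\leq3q^{\delta+1}.
\end{equation}
Put $\eta(k)=q^k$ for odd $q$ and $\eta(k)=(q-1)q^k/2$ for even $q$. We claim that $r\geq\rho$, where $\rho$ is given in Table \ref{lie}.

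\begin{table}[ht]
\centering\small
\caption{Lower bounds for groups of Lie type}\label{lie}
\begin{tabular}{@{}llll@{}}
\toprule
$S$ & $\rho$ & $c$ & $\delta$\\
\midrule
$\PSp(2l,q)$, $l\geq1$, $q$ even & $q^l-1$ & $l$ & $2l^2+l$\\
$\PSp(2l,q)$, $l\geq1$, $q$ odd & $\lceil(q^l-1)/4\rceil$ & $l$ & $2l^2+l$\\
${}^2B_2(q)$ & $q-1$ & $1$ & $5$\\
${}^2G_2(q)$ & $(q-1)/2$ & $1$ & $7$\\
\midrule
$\PSL(l+1,q)$, $\PSU(l+1,q)$, $l\geq2$ & $\eta(l-1)$ & $l-1$ & $l^2+2l$\\
$\PO^\epsilon(d,q)$, $d\geq7$, $q$ odd if $d$ is odd & $\eta(d-4)$ & $d-4$ & $d(d-1)/2$\\
$G_2(q)$, $p\neq3$ & $\eta(2)$ & $2$ & $14$\\
${}^3D_4(q)$ & $\eta(4)$ & $4$ & $28$\\
$E_6(q)$, ${}^2E_6(q)$ & $\eta(10)$ & $10$ & $78$\\
$E_7(q)$ & $\eta(16)$ & $16$ & $133$\\
$E_8(q)$ & $\eta(28)$ & $28$ & $248$\\
\midrule
$G_2(q)$, $p=3$ & $\eta(1)$ & $1$ & $14$\\
$F_4(q)$ & $\eta(4)$ & $4$ & $52$\\
${}^2F_4(q)$ & $\eta(1)$ & $1$ & $26$\\
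\bottomrule
\end{tabular}
\end{table}

We treat the three parts of the table in turn.
\begin{enumerate}
\item The group $\Sp(2l,q)$ contains $\SL(2,q^l)$. For odd $q$, a non-trivial irreducible character of this subgroup has degree at least $(q^l-1)/2$ and Schur index at most $2$. In the other three rows $z=1$, and $S$ contains a Frobenius group with elementary abelian kernel and complement of order $\rho$. It is found in a Borel subgroup of $\SL(2,q^l)$, of ${}^2B_2(q)$ and of $\PSL(2,q)\leq{}^2G_2(q)$, respectively. So Proposition \ref{frobenius} applies.

\item Let $X\leq L$ be a long root subgroup, of order $q$, and let $Q=O_p(N_L(X))$. In these rows $X=Z(Q)$, the quotient $Q/X$ is an $\mathbb F_q$-space of dimension $2c$, and commutators define a non-degenerate alternating $\mathbb F_q$-bilinear form on it \cite[Section 4]{CKS}. Hence every irreducible character of $Q$ which is non-trivial on $X$ has degree $q^c$. One of them occurs in $\theta_Q$, and for odd $q$ Theorem \ref{schur}(2) gives $r\geq q^c$. For even $q$, the diagonal subgroup of a root $\SL(2,q)$ containing $X$ is transitive on the $q-1$ non-trivial linear characters of $X$. Thus $\theta_Q$ has a constituent above each of them. The characters of $X$ are rational, so no two of these constituents are Galois conjugate. Proposition \ref{size}(2) gives $r\geq(q-1)q^c/2$.

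\item We apply the previous argument inside a subgroup. The long roots give $\SL(3,q)\leq G_2(q)$ and a subgroup of type $D_4(q)$ in $F_4(q)$, and $\SU(3,q)\leq{}^2F_4(q)$ by \cite{Malle}.
\end{enumerate}
This proves the claim. In every row $5\rho\geq q^c$. So if $\rho\geq5$ and $c\rho>\delta$, then \eqref{aut} yields
$$\beta(r)>(22\rho)^\rho>4^\rho q^{c\rho}\geq1024\,q^{\delta+1}>120\,a,$$
as required. Outside \eqref{six} and \eqref{multiplier}, one of the two conditions fails only for the following groups:
\begin{itemize}
\item $\PSL(2,q)$ with $q=11,13,17$, where $\rho\geq3$ and $a<5000<\gamma(3)$;
\item $\PSL(3,q)$ with $q=5,7$ and $\PSU(3,q)$ with $q=4,5,7$, where $\rho\geq5$ and $a<3\cdot7^9<\gamma(5)$;
\item $\PSp(6,3)$, where $\rho=7$ and $a<3^{23}<\gamma(7)$;
\item $G_2(9)$, where $\rho=9$ and $a<3^{31}<\gamma(9)$;
\item $\PSL(3,3)$, $\PSL(5,2)$, $\PSL(6,2)$ and $\PSU(5,2)$.
\end{itemize}

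We are left with the last four groups, the groups \eqref{multiplier}, the groups $A_d$ with $7\leq d\leq16$ and the sporadic groups other than $J_2$. All of them except $\PSL(2,7)$, $A_7$ and $G_2(4)$ appear in Table \ref{small}, together with a Frobenius subgroup $p^e{:}k$.

\begin{table}[ht]
\centering\small
\caption{Frobenius subgroups of the remaining groups}\label{small}
\begin{tabular}{@{}p{6cm}lp{4.6cm}l@{}}
\toprule
$S$ & $p^e{:}k$ & Found in & $a<$\\
\midrule
$\PSL(3,3)$ & $3^2{:}4$ & a parabolic subgroup & $10^5$\\
$M_{11}$, $M_{12}$, $M_{22}$, $J_1$, $HS$, $\PSU(5,2)$ & $11{:}5$ & a Sylow normalizer & $10^8$\\
$J_3$ & $2^4{:}5$ & $\PSL(2,16)$ & $2\cdot10^8$\\
$\PSU(4,3)$ & $3^4{:}5$ & $3^4\rtimes A_6$ & $10^8$\\
$A_d$ $(8\leq d\leq16)$, $\PSL(5,2)$, $\PSL(6,2)$, $\PSp(6,2)$, $\PO(7,3)$, $\PO^+(8,2)$, $Ru$ & $2^3{:}7$ & $A_8$ & $3\cdot10^{13}$\\
$\PSU(6,2)$, $McL$ & $2^3{:}7$ & $M_{22}$ & $10^{11}$\\
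$G_2(3)$, ${}^2B_2(8)$, $He$, $O'N$ & $2^3{:}7$ & a $2$-local subgroup & $10^{12}$\\
$HN$ & $19{:}9$ & a Sylow normalizer & $10^{15}$\\
$M_{23}$, $M_{24}$, $Co_1$, $Co_2$, $Co_3$, $Fi_{23}$, $Fi_{24}'$, $J_4$ & $23{:}11$ & a Sylow normalizer & $3\cdot10^{24}$\\
$Suz$, $Ly$ & $3^5{:}11$ & $3^5\rtimes M_{11}$ & $10^{17}$\\
${}^2F_4(2)'$ & $5^2{:}12$ & $\PSL(2,25)$ & $10^8$\\
$Fi_{22}$, $F_4(2)$, ${}^2E_6(2)$ & $3^3{:}13$ & $\PSL(4,3)$ & $10^{24}$\\
$Th$, $B$, $M$ & $2^5{:}31$ & $2^5.\PSL(5,2)\leq Th$ & $10^{54}$\\
\bottomrule
\end{tabular}
\end{table}

For these groups $z$ has no prime divisor other than $2$ and $3$, and $z=1$ in the rows with $k\in\{4,9,12\}$. So $k$ is prime to $z$. Moreover $e$ is odd or $p\nmid z$, except possibly for $\PSU(4,3)$. In that case $3^4$ is the natural module of $A_6\cong\Omega^-(4,3)$, which is absolutely irreducible and orthogonal, and thus has no non-zero invariant alternating form. Proposition \ref{frobenius}(2) now gives $r\geq k$, and the last column shows that $a<\gamma(k)$.

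The groups $\PSL(2,7)$ and $A_7$ contain $7{:}3$. This forces $r\geq3$, by Proposition \ref{frobenius}(1) if $3$ divides $z$ and by Proposition \ref{frobenius}(2) otherwise. Here $a\leq5040<\gamma(3)$. Finally, $G_2(4)$ contains the simple group $\SU(3,4)$, whose multiplier is trivial. So $L$ contains $\SU(3,4)$ as well, and the root subgroup argument gives $r\geq6$, whereas $a=503193600<\gamma(5)$.
\end{proof}

\begin{proposition}\label{basic}
Let $T$ be a basic group with a faithful irreducible character $\theta$. Put $r=r(\theta)$ and $m=m(\theta)$.
\begin{enumerate}
\item If $r=1$, then $T$ is isomorphic to $Q_8$ or $\SL(2,5)$, and $\theta(1)=m=2$.
\item If $r\geq2$, then $|\Aut(T)|<\beta(r)$.
\item If $r\geq2$ and $m$ is odd, then $|\Aut(T)|<\gamma(r)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $a=|\Aut(T)|$ and $Z=Z(T)$. Suppose first that $T$ is a $p$-group with $[T:Z]=p^{2k}$, so that $\theta(1)=p^k$. By Theorem \ref{schur}(2), either $m=1$, or $m=|Z|=2$. In particular $r=1$ only occurs for $T\cong Q_8$. An automorphism which is trivial on $Z$ preserves the commutator form on $T/Z$, and those which are also trivial on $T/Z$ form a group of order $p^{2k}$. Hence
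$$a\leq|\Aut(Z)|\cdot p^{2k}\cdot|\Sp(2k,p)|<p^{2k^2+3k+1}.$$
If $p$ is odd, then $r=p^k\geq2k+1$, and so $120a<120r^{2k+4}\leq120r^{r+3}<(22r)^r$. If $p=2$, $k\geq3$ and $(k,m)\neq(3,2)$, then $r\geq2k$ and $22r>2^{k+3}$, so that $\beta(r)>2^{2k^2+6k}>120a$. Four cases with $p=2$ and $r\geq2$ remain:
\begin{itemize}
\item $(k,m)=(1,1)$, where $r=2$ and $a\leq48<\gamma(2)$;
\item $(k,m)=(2,1)$, where $r=4$ and $a\leq23040<\gamma(4)$;
\item $(k,m)=(3,2)$, where $r=4$ and $a\leq2^6\,|\Sp(6,2)|<10^8<\beta(4)$;
\item $(k,m)=(2,2)$, where $r=2$ and $T$ is extraspecial. The squaring map is an invariant quadratic form on $T/Z$, so $a\leq2^4\,|\mathrm O^\pm(4,2)|\leq1920<\beta(2)$.
\end{itemize}

Now let $T$ be quasi-simple and $S=T/Z$. If $r=1$, then $T\cong\SL(2,5)$ by Theorem \ref{amitsur}, and $\theta(1)=m=2$ by Theorem \ref{schur}(4). Assume that $r\geq2$. As $\Aut(T)$ embeds in $\Aut(S)$, Proposition \ref{simple} leaves only the groups \eqref{six}.

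If $S$ is $A_5$ or $A_6$, then $a\leq1440$, which is less than $\beta(2)$ and $\gamma(3)$. So we only have to exclude that $r=2$ and $m$ is odd. In that case $3\nmid|Z|$ by Proposition \ref{frobenius}(1), and $T$ is a quotient of $\SL(2,5)$ or $\SL(2,9)$. All characters of these two groups are real-valued, so $m=1$ by Theorem \ref{schur}(3). Then $T$ embeds in $\GL_2(\mathbb R)$, whose finite subgroups are solvable. This is a contradiction.

For the other four groups we have $r\geq3$. Indeed, $\PSL(3,4)$, $\PSU(3,3)$ and $J_2$ contain $7{:}3$, so we can argue as for $A_7$, and $\PSU(4,2)$ has non-abelian Sylow $3$-subgroups, to which Theorem \ref{schur}(2) applies. Furthermore $a\leq|\Aut(J_2)|=1209600$, which is less than $\beta(3)$ and $\gamma(4)$. It remains to exclude that $r=3$ and $m$ is odd. In that case $\theta(1)$ is odd, and hence so is $|Z|$. The groups $\PSL(3,4)$ and $\PSU(4,2)$ contain $2^4{:}5$, which would give $r\geq5$. For $\PSU(3,3)$ and $J_2$ we get $T=S$. Their character values lie in $\Q(\sqrt{-1},\sqrt{-7})$ and $\Q(\sqrt5)$, respectively, so $m=1$ by Theorem \ref{schur}(3). But neither group has an irreducible character of degree $3$.
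\end{proof}

The factor $120$ gained in the third statement is used in the next proof to absorb a factor of matrix size $1$.

\begin{proposition}\label{primitive}
Let $G\leq\GL_n(D)$ be primitive with $G'$ finite, let $T$ be as in Proposition \ref{structure} and put $M=C_G(T)$. If $n\geq2$, then $[G:M]<\beta(n)$. If $n=1$, then either $[G:M]\leq24$, or $T\cong\SL(2,5)$ and $G/M$ is isomorphic to $A_5$ or $S_5$.
\end{proposition}
\begin{proof}
We may assume that $T\neq1$. The span of $T$ is $A(\theta)$ for a faithful irreducible character $\theta$ with $r(\theta)\leq n$. Let $\theta_i$ be the irreducible constituent of $\theta_{T_i}$, which is faithful, and put $r_i=r(\theta_i)$ and $m_i=m(\theta_i)$. Since $T_i$ spans $A(\theta_i)$, conjugate factors have the same $r_i$. Number the factors so that $r_1,\dots,r_s\geq2$ and the other $t$ factors have matrix size $1$. Put $R=r_1+\dots+r_s$, so that $R\leq r_1\cdots r_s$. Propositions \ref{size}(3) and \ref{basic}(1) give
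\begin{equation}\label{degree}
n\geq r_1\cdots r_s\qquad\text{and}\qquad n\geq2^{t-1}r_1\cdots r_s .
\end{equation}
If one of $m_1,\dots,m_s$ is even, they even give $n\geq2^tr_1\cdots r_s$.

Let $k_1,\dots,k_u$ be the lengths of the orbits of $G$ on $\{T_1,\dots,T_s\}$. Since $|\Aut(Q_8)|=24$ and $\Aut(\SL(2,5))\cong S_5$, we have
$$[G:M]\leq120^t\,t!\cdot\Pi,\qquad\text{where}\quad\Pi=\prod_{j=1}^uk_j!\,\prod_{i=1}^s|\Aut(T_i)|.$$

Suppose that $s\geq1$, so that $n\geq R\geq2$. By Proposition \ref{basic} and \eqref{super} we have $\Pi<\beta(R)$, and $120\,\Pi<\beta(R)$ if $m_1$ is odd. This settles the case $t=0$, and the case $t=1$ with $m_1$ odd. If $t=1$ and $m_1$ is even, then $n\geq2R\geq R+2$ and $\beta(n)\geq120\beta(R)$. If $t\geq2$, then $n\geq2^{t-1}R\geq R+2t-2$, and so
$$\frac{\beta(n)}{\beta(R)}\geq60^{2t-2}\,\frac{(2t)!}{2}\geq120^t\,t!.$$
In each case $[G:M]<\beta(n)$.

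Suppose now that $s=0$. For $t\geq3$ we have $120^t\,t!<\beta(2^{t-1})\leq\beta(n)$. The first inequality is checked directly for $t=3$, and follows for larger $t$ from $\beta(2^t)\geq\beta(2^{t-1})^2$. If $t=2$, then $T$ contains two commuting copies of $Q_8$, each spanning the rational quaternion algebra $\mathbb H=\left(\frac{-1,-1}{\Q}\right)$. Together they span $\mathbb H\otimes_\Q\mathbb H\cong M_4(\Q)$. Hence $n\geq4$ and $[G:M]\leq28800<\beta(n)$. Finally, if $t=1$, then $T$ is $Q_8$ or $\SL(2,5)$, and $G/M$ lies between the inner and the full automorphism group of $T$. Its order is at most $120<\beta(2)$. This is also the only case in which $n=1$ is possible.
\end{proof}

For a group $G$ we write $\mu(G)$ for the least index of a metabelian normal subgroup.

\begin{theorem}\label{linear}
Let $D$ be a division ring of characteristic zero, let $n\geq1$ and let $G$ be a finite subgroup of $\GL_n(D)$. Then $\mu(G)\leq60^n\,n!$. Equality holds if and only if $G\cong\SL(2,5)\wr S_n$.
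\end{theorem}
\begin{proof}
That equality holds for the wreath product is shown in Section \ref{wreath}. We prove the rest by induction on $n$. If $n=1$, then Proposition \ref{primitive} and Theorem \ref{amitsur} show that $\mu(G)\leq24$ or $G\cong\SL(2,5)$. If $n\geq2$ and $G$ is primitive, then $\mu(G)<\beta(n)$ by Proposition \ref{primitive}.

So assume that $G$ permutes the non-zero summands of $D^n=V_1\oplus\dots\oplus V_k$, with $k\geq2$. Let $H_i$ be the group induced on $V_i$ by its stabilizer in $G$. If $G$ is intransitive on the summands, we can group them so that $k=2$ and both are invariant. Then $G\leq H_1\times H_2$, and thus
\begin{equation}\label{intransitive}
\mu(G)\leq\mu(H_1)\,\mu(H_2).
\end{equation}
By induction and \eqref{super}, this is less than $\beta(n)$.

Now let $G$ be transitive. Choose a metabelian normal subgroup $M_1$ of $H_1$ of least index. Conjugating by an element of $G$ which maps $V_1$ to $V_i$, we obtain a normal subgroup $M_i$ of $H_i$, which does not depend on the chosen element. Let $M$ consist of the elements of $G$ which, for every $i$, stabilize $V_i$ and act on it as an element of $M_i$. Then $M$ is metabelian and normal in $G$, and
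\begin{equation}\label{transitive}
\mu(G)\leq[G:M]\leq k!\,\mu(H_1)^k.
\end{equation}
By induction and \eqref{super}, this is at most $\beta(n)$.

If $\mu(G)=\beta(n)$, we must have $k=n$ and $H_1\cong\SL(2,5)$. Then $M_1=Z(H_1)$ and $G$ embeds in $W=H_1\wr S_n$, with $M=G\cap M_1^n$. From $[G:M]=\beta(n)=[W:M_1^n]$ we get $GM_1^n=W$. So $K=G\cap H_1^n$ satisfies $KM_1^n=H_1^n$. As $H_1^n$ is perfect with center $M_1^n$, it follows that $K'=H_1^n$. Hence $G=W$.
\end{proof}

\begin{theorem}\label{projective}
Let $D$ be a division ring of characteristic zero and let $n\geq1$. If $G$ is a subgroup of $\GL_n(D)$ with $G'$ finite, or a finite subgroup of $\PGL_n(D)$, then $\mu(G)\leq2\cdot60^n\,n!$.
\end{theorem}
\begin{proof}
The preimage in $\GL_n(D)$ of a finite subgroup of $\PGL_n(D)$ has a center of finite index, so by Schur's theorem its commutator subgroup is finite. It is therefore enough to treat the first case. Proposition \ref{primitive} deals with primitive groups, and in particular with $n=1$. For the other groups we use induction and the notation of the previous proof. The groups $H_i'$ are finite, and \eqref{intransitive} and \eqref{transitive} remain valid.

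In the intransitive case, with $a=\dim V_1$, we get $\mu(G)\leq4\beta(a)\beta(n-a)\leq2\beta(n)$. In the transitive case with $a=n/k\geq2$, we get $\mu(G)\leq2^k\,k!\,\beta(a)^k\leq2\beta(n)$. If $k=n$ and $\mu(H_1)\leq60$, then $\mu(G)\leq\beta(n)$.

By Proposition \ref{primitive} one transitive case is left. In it $k=n$, the group $H_1$ has a normal subgroup $N_1\cong\SL(2,5)$, and we may take $M_1=C_{H_1}(N_1)$, with $H_1/M_1\cong S_5$. Let $N_i\trianglelefteq H_i$ be the conjugates of $N_1$ and let $K$ be the kernel of the action of $G$ on $\{V_1,\dots,V_n\}$. For $x\in K$, let $\varepsilon_i(x)$ be the sign of the image of $x$ in $H_i/M_i$. If $g\in G$, then $x^{-1}g^{-1}xg$ lies in $K\cap G'$ and thus has finite order. Its restriction to $V_i$ generates, together with $N_i$, a finite subgroup of $\GL_1(D)$. By Theorem \ref{amitsur} this subgroup is $N_i$. Hence
$$\varepsilon_i(x)=\varepsilon_i(g^{-1}xg)=\varepsilon_j(x),\qquad\text{where } V_j=gV_i.$$
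By transitivity all the $\varepsilon_i$ coincide. So $[K:M]\leq2\cdot60^n$, and $[G:M]\leq2\beta(n)$.
\end{proof}

\begin{corollary}
We have $\mu(G)\leq60^n\,n!$ in each of the following cases:
\begin{enumerate}
\item $G$ is finite and has a faithful irreducible character $\chi$ with $\chi(1)/m(\chi)=n$;
\item $G$ is a locally finite subgroup of $\GL_n(D)$;
\item $G$ is a finite group of automorphisms of an abelian variety, over any field, which is isogenous to a product of $n$ simple abelian varieties.
\end{enumerate}
\end{corollary}
\begin{proof}
In the first case $G$ embeds in the unit group of $A(\chi)\cong M_n(\Delta)$. In the second case, attach to each finite subgroup the set of its metabelian normal subgroups of index at most $\beta(n)$. These finite non-empty sets form an inverse system under intersection. The union of a compatible family is a metabelian normal subgroup of $G$ of index at most $\beta(n)$. In the third case the rational endomorphism algebra is $\bigoplus_iM_{n_i}(D_i)$ with $\sum_in_i=n$, and $\prod_i\beta(n_i)\leq\beta(n)$.
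\end{proof}

\section{A bound without the classification of finite simple groups}\label{free}

The classification has entered only through Proposition \ref{simple}. If one does not ask for the best constant, that proposition can be replaced by the theorem below. Its proof combines Theorem \ref{schur}(3) with two devices from classical proofs of Jordan's theorem: the commutator estimate of Bieberbach and Frobenius (see \cite{Mueller}) and a pigeonhole argument on eigenvalues (see \cite[Chapter 14]{Isaacs}).

\begin{theorem}\label{index}
Let $L$ be quasi-simple with a faithful irreducible character $\theta$ of matrix size $r$. Then every prime power dividing $m(\theta)$ is at most $2r\cdot12^{r-1}$.
\end{theorem}
\begin{proof}
We view $L$ as a group of unitary matrices affording $\theta$. For $g\in L$, let $d(g)$ be the distance in the operator norm from $g$ to the complex scalar matrices. We claim that $d(g)\geq1/2$ for all non-central $g$. Otherwise choose a non-central $g$ with $d(g)$ minimal, so that $0<d(g)<1/2$. If $h$ is conjugate to $g$ and $\|g-\lambda\|=d(g)$, then
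$$d([g,h])\leq\|gh-hg\|=\|(g-\lambda)(h-\lambda)-(h-\lambda)(g-\lambda)\|\leq2d(g)^2<d(g).$$
Hence $[g,h]$ is central. The conjugates of $g$ then generate a non-trivial abelian normal subgroup of $L/Z(L)$, which is impossible.

Let $u>2$ be a prime power dividing $m(\theta)$. By Theorem \ref{schur}(3), $\Q(\theta)$ contains all $u$-th roots of unity. Since $\Q(\theta)\subseteq\Q(\zeta_{\exp(L)})$, the number $u$ divides $\exp(L)$, and so $L$ has an element $x$ of order $u$. The eigenvalues $\lambda_1,\dots,\lambda_v$ of $x$ lie in the center $\Q(\theta)$ of $A(\theta)$. The projections onto the eigenspaces are therefore orthogonal idempotents of $A(\theta)$, and thus $v\leq r$.

Let $w$ be the order of $x$ modulo $Z(L)$. By Proposition \ref{frobenius}(1) we have $u\leq2rw$. Suppose that $w>12^{r-1}$, and divide the unit circle into $12$ half-open arcs of equal length. Then there are $0\leq j<j'<w$ such that, for every $i\geq2$, the numbers $(\lambda_i/\lambda_1)^j$ and $(\lambda_i/\lambda_1)^{j'}$ lie in the same arc. The element $y=x^{j'-j}$ is not central, and its eigenvalues have the form $\lambda e^{\mathrm i\varphi}$ with $\lambda=\lambda_1^{j'-j}$ and $|\varphi|<\pi/6$. Hence $d(y)\leq\|y-\lambda\cos(\pi/6)\|<1/2$, contradicting the claim.
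\end{proof}

We obtain a proof of the theorem of Hartley and Shahabi Shojaei, and of its projective version, which does not use the classification.

\begin{corollary}
There is a function $F$ such that $\mu(G)\leq F(n)$ for every division ring $D$ of characteristic zero and every finite subgroup $G$ of $\GL_n(D)$ or of $\PGL_n(D)$.
\end{corollary}
\begin{proof}
As before we may take $G\leq\GL_n(D)$ with $G'$ finite. By \eqref{intransitive}, \eqref{transitive} and induction on $n$, we may assume that $G$ is primitive. Then $\mu(G)\leq|\Aut(T)|$ for the group $T=T_1\cdots T_h$ of Proposition \ref{structure}, so it suffices to bound $|T|$.

The inequalities \eqref{degree} rest only on Propositions \ref{size} and \ref{basic}(1), neither of which uses the classification. They give $2^{h-1}\leq n$ and $r(\theta_i)\leq n$. By Theorems \ref{schur}(2) and \ref{index}, each degree $\theta_i(1)=r(\theta_i)m(\theta_i)$ is bounded in terms of $n$. If $T_i$ is a $p$-group, then $|T_i|\leq2\theta_i(1)^3$. If $T_i$ is quasi-simple, then $|Z(T_i)|\leq\theta_i(1)$, and Jordan's theorem bounds $[T_i:Z(T_i)]$ in terms of $\theta_i(1)$. Hence $|T|$ is bounded in terms of $n$.
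\end{proof}

\section{Examples}\label{examples}

We show that Theorems \ref{linear} and \ref{projective} are sharp for every $n$, even if one only asks for a solvable normal subgroup. The two irreducible characters of degree $2$ of $\SL(2,5)$ belong to the same simple component of $\Q\,\SL(2,5)$, namely the division algebra
$$\Delta=\left(\frac{-1,-1}{\Q(\sqrt5)}\right).$$
Note also that a subgroup of $\Aut(A_5^n)=S_5\wr S_n$ which contains $A_5^n$ has no non-trivial solvable normal subgroup. Indeed, such a normal subgroup would meet $A_5^n$ trivially, and hence centralize it.

\subsection{$\SL(2,5)\wr S_n$ in $\GL_n(\Delta)$}\label{wreath}

Let $W\cong\SL(2,5)\wr S_n$ be the group of monomial matrices in $\GL_n(\Delta)$ whose non-zero entries lie in $\SL(2,5)$. The diagonal matrices with entries $\pm1$ form an abelian normal subgroup with quotient $A_5\wr S_n$. This subgroup therefore contains every solvable normal subgroup of $W$, and $\mu(W)=60^n\,n!$.

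\subsection{An extremal subgroup of $\PGL_n(D)$}

Let $\alpha$ be a non-inner automorphism of $\SL(2,5)$ of order $2$. It permutes the characters of degree $2$, so it extends to an automorphism of the ring $\Delta$. Let $D$ be the division ring of fractions of the skew polynomial ring $\Delta[t;\alpha]$. The matrix $tI_n$ normalizes $W$, and $t^2$ is central in $D$. So the image $G$ of $\langle W,tI_n\rangle$ in $\PGL_n(D)$ is finite.

The group $G$ acts by conjugation on the diagonal subgroup $\SL(2,5)^n$ of $W$, and hence on $A_5^n$. Its image in $S_5\wr S_n$ is generated by $A_5\wr S_n$ and $(\alpha,\dots,\alpha)$, and has order $2\cdot60^n\,n!$. Every solvable normal subgroup of $G$ lies in the kernel of this action. Together with Theorem \ref{projective}, this gives $\mu(G)=2\cdot60^n\,n!$.

\end{document}
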